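\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}

\title{Level structure, arithmetic representations, and chains of small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G10, 14F35}

\begin{document}

\begin{abstract}
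Kadets and Litt proved that on a smooth curve $X$ over a finitely generated field, a semisimple arithmetic $\ell$-adic representation which is trivial modulo $\ell^N$ is trivial, for an effective $N=N(X,\ell)$ independent of the rank. We give a short proof. It keeps their use of Yu's bound for linear forms in $\ell$-adic logarithms, but replaces their noncommutative linearization theorem by a pigeonhole argument applied to the traces of one sequence of words. The proof also shows that one may take $N(X,\ell)=O(1/\log\ell)$ in every characteristic, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a theorem of Kadets and Litt \cite{KL}: the trivial representation of the geometric fundamental group of a curve is isolated among semisimple arithmetic representations, uniformly in the rank. Their proof conjugates Frobenius to a linear map on a noncommutative polydisk, by Newton's method. We show that no such conjugation is needed. It is enough to know that Frobenius is triangular in the basis of words, and to look at traces.

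\subsection{Main Results}
Throughout, $k$ is a finitely generated field with algebraic closure $\bar k$, $X/k$ is a smooth geometrically connected curve, and $\ell\neq\operatorname{char}k$ is a prime. Fundamental groups are \'etale, and base points are suppressed. Recall that $\pi_1(X_{\bar k})=\pi_1(X_{k^{\mathrm{sep}}})$.

\begin{definition}
A continuous representation $\pi_1(X_{\bar k})\to\GL_n(\overline{\Q}_\ell)$ is \emph{semisimple arithmetic} if it is semisimple and extends to $\pi_1(X_{k'})$ for some finite separable extension $k'/k$. For real $N>0$, a representation $\rho$ into $\GL_n(\overline{\Z}_\ell)$ is \emph{trivial modulo $\ell^N$} if every entry of every matrix $\rho(\gamma)-1$ has $\ell$-adic valuation at least $N$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1.2]{KL}}]\label{main}
There is an effective constant $N=N(X,\ell)>0$ with the following property. For any $n$, a continuous representation $\rho\colon\pi_1(X_{\bar k})\to\GL_n(\overline{\Z}_\ell)$ which is trivial modulo $\ell^N$, and for which $\rho\otimes\overline{\Q}_\ell$ is semisimple arithmetic, is trivial.
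\end{theorem}

The proof occupies Sections \ref{sec:chains} and \ref{sec:main}. It gives a formula for $N$, and in Section \ref{sec:remarks} we estimate that formula to obtain the following complement.

\begin{theorem}\label{large}
For fixed $X$, one may take $N(X,\ell)=O(1/\log\ell)$ in Theorem \ref{main}.
\end{theorem}

By \cite[Corollary 1.1.3]{KL}, Theorem \ref{main} bounds the $\ell$-power level structures on abelian schemes over $X_{\bar k}$ whose generic fiber is not isogenous to an isotrivial abelian variety. By Theorem \ref{large}, once $\ell$ is large in terms of $X$, no such abelian scheme has full level $\ell$ structure, whatever its dimension.

\subsection{Relation to previous work}
In characteristic zero, Theorem \ref{main} is due to Litt \cite{Litt1}, who later showed that $N(X,\ell)$ may be taken to tend to $0$ as $\ell\to\infty$ \cite{Litt2}. In positive characteristic the only earlier proof we know is that of \cite{KL}. Whether $N(X,\ell)$ can be taken to tend to $0$ in that case, or even to stay bounded, is left open in \cite[\S5.3]{KL}.

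The idea of using weights on the completed group ring is Litt's. From \cite{KL} we take the use of a single Frobenius element and of Yu's theorem \cite{Yu94}. We do not use their linearization theorem, which adapts the method of Herman and Yoccoz \cite{HY}, or the Banach algebras on which it rests. Nor do we use the semisimplicity of Frobenius on the completed group ring \cite[Theorem 2.20]{Litt1}, or the specialization of arithmetic representations to a finite field. The principle behind our counting lemma, that very small divisors lie far apart, goes back to Siegel \cite{Siegel} and Brjuno \cite{Brjuno}, and the constant $\cB$ below is a version of Brjuno's sum.

\subsection{Outline of Proof}
Expand the elements of the fundamental group as noncommutative power series, in variables that diagonalize Frobenius to first order. Frobenius then sends a word $w$ to a multiple $\lambda(w)w$ plus heavier words. The trace of an arithmetic representation is a linear functional fixed by a power of Frobenius, so it is a sum of eigenfunctionals $\sigma$ whose eigenvalues $\zeta$ are roots of unity.

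If $\sigma(w)\neq0$ for a nonempty word $w$, the eigenvalue equation produces a heavier word $w'$ with $|\sigma(w')|\geqslant|\lambda(w)-\zeta|\,|\sigma(w)|$. Repeating this gives an infinite chain of words. Along a chain the divisors $\lambda(w)-\zeta$ are seldom small, so $\sigma$ decays at most at a fixed exponential rate. But a representation which is trivial modulo $\ell^N$, with $N$ large, forces faster decay. So its trace vanishes on all nonempty words, and it has the character of the trivial representation.

\section{Notation and preliminaries}

\subsection{Notation}
Let $\cO$ be the ring of integers of $\C_\ell$ and $v$ the valuation with $v(\ell)=1$. The valuation of a matrix is the least valuation of an entry. For $a\in\Z^r$ we write $\|a\|=\sum|a_i|$ and $\lambda^a=\prod\lambda_i^{a_i}$.

The ring $\cO\ser{x}$ consists of all formal sums $\sum c_ww$, where $c_w\in\cO$ and $w$ runs over the words in noncommuting letters $x_1,\dots,x_r$. Replacing each $x_i$ by a series without constant term defines an endomorphism of $\cO\ser{x}$, which we call a \emph{substitution}. If $Y_1,\dots,Y_r$ are $n\times n$ matrices of positive valuation, then $f\mapsto f(Y)$ is a homomorphism from $\cO\ser{x}$ to $\operatorname{Mat}_n(\cO)$. Both operations may be computed term by term.

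\subsection{Three standard results}
We quote the following facts, all of which are also used in \cite{KL}.

\begin{proposition}[{Grothendieck; see \cite[XIII, 2.12]{SGA1}}]\label{groth}
Let $X$ be the complement of distinct $k$-rational points $p_0,\dots,p_s$ in a smooth projective curve of genus $g$ with Jacobian $J$. The maximal pro-$\ell$ quotient $\pi$ of $\pi_1(X_{\bar k})$ is free on generators $\gamma_1,\dots,\gamma_r$, where $r=2g+s$ and $\gamma_{2g+j}$ generates an inertia group at $p_j$ for $1\leqslant j\leqslant s$. The quotient of $H=\pi^{\mathrm{ab}}$ by the classes of $\gamma_{2g+1},\dots,\gamma_r$ is the Galois module $T_\ell J$. For $\phi\in\pi_1(X)$ and $i>2g$, the element $\phi\gamma_i\phi^{-1}$ is conjugate in $\pi$ to $\gamma_i^{\chi(\phi)}$, where $\chi$ is the cyclotomic character.
\end{proposition}

The last assertion holds because a decomposition group at a rational point surjects onto the Galois group of $k$, and acts on pro-$\ell$ inertia through $\chi$.

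\begin{proposition}[{Weil; see \cite[\S\S19, 21]{Mumford}}]\label{weil}
The Frobenius of an abelian variety over $\F_q$ acts semisimply on the rational $\ell$-adic Tate module, for $\ell\nmid q$. Its characteristic polynomial has integer coefficients and is independent of $\ell$, and its complex roots have absolute value $q^{1/2}$.
\end{proposition}

\begin{proposition}[Yu \cite{Yu94,Yu07}]\label{yu}
Let $\lambda_1,\dots,\lambda_r$ be nonzero elements of a number field $E$. There are effective positive integers $c,\kappa$ such that, for every prime $\ell$, every embedding $E\to\C_\ell$, every real $B\geqslant3$ and every $a\in\Z^r$ with $\|a\|\leqslant B$ and $\lambda^a\ne1$,
\[ v(\lambda^a-1)\leqslant c\,\ell^\kappa\log B. \]
\end{proposition}

The way this bound depends on $\ell$ matters only for Theorem \ref{large}.

\section{Chains of small divisors}\label{sec:chains}

In this section each of the letters $x_1,\dots,x_r$ (with $r\geqslant1$) has a \emph{weight}, equal to $1$ or $2$, and $\wt(w)$ is the sum of the weights of the letters of $w$. We fix $q>1$ and algebraic numbers $\lambda_i\in\cO^\times$ whose complex conjugates have absolute value $q^{\wt(x_i)/2}$. Put $\lambda(x_{i_1}\cdots x_{i_j})=\lambda_{i_1}\cdots\lambda_{i_j}$. The conjugates of $\lambda(w)$ have absolute value $q^{\wt(w)/2}$. So words of different weights have different values of $\lambda$, and $\lambda(w)$ is not a root of unity if $w$ is nonempty.

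\subsection{A counting lemma}
For real $y\geqslant1$ define
\[
\beta(y)=\max\{v(\lambda^a-1): \|a\|\leqslant4y,\ \lambda^a\neq1\},
\qquad\text{and put}\qquad
\cB=\int_1^\infty\frac{\beta(y)}{y^2}\,dy .
\]
The function $\beta$ is nonnegative and nondecreasing. Proposition \ref{yu} gives $\beta(y)\leqslant c\ell^\kappa\log(4y)$, so $\cB$ is finite and $\beta(y)/y\to0$.

\begin{definition}
A \emph{successor} of a word is obtained by replacing one or more of its letters, each by a word of larger weight than that letter. A \emph{chain} is a sequence of nonempty words, each a successor of the one before.
\end{definition}

\begin{lemma}\label{count}
If $w_1,\dots,w_h$ is a chain, $D=\wt(w_h)$, and $\zeta^m=1$ with $m\geqslant 1$, then
\[ \sum_{j=1}^h v(\lambda(w_j)-\zeta)\leqslant\beta(mD)+\cB D. \]
\end{lemma}

\begin{proof}
A replacement which raises the weight by $\delta\geqslant1$ deletes one letter and inserts at most $2+\delta$ letters, and $1+(2+\delta)\leqslant4\delta$. So for $i<j$ we have $\lambda(w_j)/\lambda(w_i)=\lambda^a$ with $\|a\|\leqslant4(\wt(w_j)-\wt(w_i))$. This ratio is not $1$, and hence
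\[ v(\lambda(w_j)-\lambda(w_i))\leqslant\beta(\wt(w_j)-\wt(w_i)). \]

List the terms of the sum in decreasing order as $e_0\geqslant\dots\geqslant e_{h-1}$. Since $\lambda(w_j)-\zeta$ divides $\lambda(w_j)^m-1\neq0$, we have $e_0\leqslant\beta(mD)$. For $p\geqslant1$, the $p+1$ words giving $e_0,\dots,e_p$ have distinct weights in $[1,D]$. So two of them, say $w_i$ and $w_j$, differ in weight by at most $D/p$. The ultrametric inequality gives
\[ e_p\leqslant v(\lambda(w_j)-\lambda(w_i))\leqslant\beta(D/p). \]
Finally, $h\leqslant D$ and $\beta$ is nondecreasing, so $\sum_{p=1}^{h-1}\beta(D/p)\leqslant\int_0^D\beta(D/z)\,dz=\cB D$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{vanish}
Let $F$ be a substitution of $\cO\ser{x}$ such that each $F(x_i)-\lambda_ix_i$ involves only words of weight larger than $\wt(x_i)$. Let $Y_1,\dots,Y_r$ be $n\times n$ matrices with $v(Y_i)\geqslant M>2\cB$, and put $\tau(f)=\tr f(Y)$. If $\tau\circ F^m=\tau$ for some $m\geqslant1$, then $\tau(w)=0$ for every nonempty word $w$.
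\end{theorem}

\begin{proof}
For $\zeta^m=1$, the functional $\sigma=\sum_{j=0}^{m-1}\zeta^{-j}\,\tau\circ F^j$ satisfies $\sigma\circ F=\zeta\sigma$. The sum of these functionals over all $\zeta$ is $m\tau$. So it suffices to show that each $\sigma$ vanishes on nonempty words.

Multiplying out gives $F(w)=\lambda(w)w+\sum c_{w'}w'$, where $c_{w'}\in\cO$ and $w'$ runs over the successors of $w$. In particular, all words in $F^j(w)$ have weight at least $\wt(w)$, hence length at least $\wt(w)/2$. Therefore
\[ v(\sigma(w))\geqslant \tfrac M2\wt(w). \]

Suppose that $w$ is nonempty and $\sigma(w)\neq0$. Then
\[ 0\neq(\zeta-\lambda(w))\,\sigma(w)=\sum c_{w'}\,\sigma(w'), \]
so some successor $w'$ has $v(\sigma(w'))\leqslant v(\sigma(w))+v(\lambda(w)-\zeta)$. In particular $\sigma(w')\neq0$, and we may repeat the argument to obtain an infinite chain $w=w_1,w_2,\dots$. With $D=\wt(w_h)$, Lemma \ref{count} gives
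\[ \tfrac M2D\leqslant v(\sigma(w_h))\leqslant v(\sigma(w_1))+\beta(mD)+\cB D. \]
Dividing by $D$ and letting $h\to\infty$, we get $M\leqslant2\cB$, a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to put Frobenius in the form required by Theorem \ref{vanish}.

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $k$ by a finite extension. We may also replace $X$ by a dense open subset, whose geometric fundamental group surjects onto that of $X$. So assume that $X$ is as in Proposition \ref{groth}, and use the notation there. If $\rho$ is trivial modulo $\ell^N$ with $N>0$, then $\rho(\gamma)^{\ell^j}\to1$ for all $\gamma$. Thus $\rho$ has pro-$\ell$ image and factors through $\pi$. In particular we may assume $r\geqslant1$.

\smallskip
\emph{Step 1: the constant.} Choose a normal finitely generated ring $R$ with fraction field $k$ over which $J$ extends to an abelian scheme, and a closed point of $\Spec R$ with residue field $\F_q$, where $\ell\nmid q$. The group $\pi_1(X)$ acts on $T_\ell J$ and $\Z_\ell(1)$ through its quotient $\pi_1(\Spec R[1/\ell])$. Let $\phi\in\pi_1(X)$ map to a Frobenius element at the chosen point, and write $\phi(\gamma)=\phi\gamma\phi^{-1}$ for $\gamma\in\pi$.

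By Propositions \ref{groth} and \ref{weil}, $\phi$ acts as $q$ on the span of the classes $[\gamma_i]\in H$ with $i>2g$. It acts semisimply on the quotient of $H$ by this span, with eigenvalues of absolute value $q^{1/2}$. So on $H$ it is killed by the monic integer polynomial $Q$ having these eigenvalues and $q$ as its roots, all simple. Put $b=v(\disc Q)$.

Let $u_1,\dots,u_r$ be the union of $\cO$-bases of the eigenmodules of $\phi$ in $H\otimes\cO$, chosen so that $u_i=[\gamma_i]$ for $i>2g$. By Lagrange interpolation, $\ell^b$ times each eigenprojector is integral, so
\[ \ell^b(H\otimes\cO)\subset\textstyle\sum\cO u_i. \]
Let $\lambda_i\in\cO^\times$ be the eigenvalue of $u_i$. Assign weight $1$ to the indices $i\leqslant2g$ and weight $2$ to the others, and define $\cB$ as in Section \ref{sec:chains}. We show that the theorem holds for any
\[ N>2b+2\cB . \]
This is effective, because $\cB\leqslant c\ell^\kappa(1+\log4)$.

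\smallskip
\emph{Step 2: coordinates.} As $\pi$ is free, there is a continuous homomorphism $\gamma\mapsto S_\gamma$ from $\pi$ to $\Z_\ell\ser{t_1,\dots,t_r}^\times$ with $S_{\gamma_i}=1+t_i$. Taking the linear part of $S_\gamma$ identifies $H$ with $\bigoplus\Z_\ell t_i$, so we may regard the $u_i$ as linear forms in $t$. Let $F$ be the substitution $t_i\mapsto S_{\phi(\gamma_i)}-1$ of $\C_\ell\ser{t}$. Then $F(S_\gamma)=S_{\phi(\gamma)}$ for all $\gamma$, since this holds for the generators. In particular the linear part of $F$ is the action of $\phi$ on $H$.

Put $x_i=\ell^{-2b}u_i$. These are new variables for $\C_\ell\ser{t}$, and $t_j\in\ell^b\sum\cO x_i$. Hence $\cO\ser{t}\subset\cO\ser{x}$. The series $F(u_i)-\lambda_iu_i\in\cO\ser{t}$ has only terms of length at least $2$, so it lies in $\ell^{2b}\cO\ser{x}$. Thus $F(x_i)-\lambda_ix_i$ lies in $\cO\ser{x}$, and all its words have length at least $2$.

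For $i\leqslant2g$, these words have weight larger than $\wt(x_i)=1$. For $i>2g$, we have $t_i=\ell^{2b}x_i$ and, by Proposition \ref{groth},
\[ F(t_i)=S_\delta\,\bigl((1+t_i)^q-1\bigr)\,S_\delta^{-1}\qquad\text{for some }\delta\in\pi. \]
So every word of $F(x_i)$ contains the letter $x_i$, and those of length at least $2$ have weight larger than $\wt(x_i)$. Hence $F$ satisfies the hypothesis of Theorem \ref{vanish}.

\smallskip
\emph{Step 3: traces.} Let $\rho$ be as in the theorem. Put $T_i=\rho(\gamma_i)-1$, and let $Y_i$ be the value of the linear form $x_i$ at $t=T$. Then $v(Y_i)\geqslant N-2b>2\cB$. Evaluation at $x=Y$ sends $t_i$ to $T_i$, and hence, by continuity, $S_\gamma$ to $\rho(\gamma)$ for every $\gamma\in\pi$.

Some power $\phi^m$ lies in the finite index subgroup of $\pi_1(X)$ to which $\rho$ extends. So there is an invertible matrix $G$ with $\rho(\phi^m(\gamma))=G\rho(\gamma)G^{-1}$ for all $\gamma$. The identity
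\[ (F^mf)(Y)=G\,f(Y)\,G^{-1} \]
therefore holds for $f=t_i$. It then holds for $f=x_i$ by linearity, and so for all $f\in\cO\ser{x}$. Taking traces gives $\tau\circ F^m=\tau$, where $\tau(f)=\tr f(Y)$.

By Theorem \ref{vanish}, $\tau$ vanishes on all nonempty words. Thus $\tr\rho(\gamma)=\tau(S_\gamma)=\tau(1)=n$ for all $\gamma$. A semisimple representation in characteristic zero is determined by its character, so $\rho$ is trivial.
\end{proof}

\section{Remarks and extensions}\label{sec:remarks}

\subsection{Large primes}
Yu's bound deteriorates as $\ell$ grows, but in the integral $\cB$ it is needed only for $y$ beyond a fixed power of $\ell$. Below that point Liouville's inequality and a standard gap argument suffice.

\begin{proof}[Proof of Theorem \ref{large}]
Use the same ring $R$ and the same closed point for all $\ell\nmid q$. Then $Q$ and the $\lambda_i$, viewed in the splitting field $E$ of $Q$, do not depend on $\ell$. Discarding finitely many primes, assume that $\ell>4$ and $\ell\nmid q\disc Q$. Then $b=0$. Also $\ell$ is unramified in $E$, so $\beta$ takes integer values. We must show that $\cB=O(1/\log\ell)$.

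Write $a=a^+-a^-$, where $a^\pm$ have nonnegative entries and disjoint supports. If $\lambda^a\ne1$, then $\lambda^{a^+}-\lambda^{a^-}$ is a nonzero algebraic integer of valuation $v(\lambda^a-1)$, whose conjugates have absolute value at most $2q^{\|a\|}$. Taking norms gives Liouville's inequality
\[ \beta(y)\leqslant c_1y/\log\ell, \]
with $c_1$ independent of $\ell$.

Put $L=\ell^{\kappa+1}$ and $e=r(\kappa+2)$, so that $(4L)^r<\ell^e$. We claim that $\beta$ takes at most $re$ positive values on $[1,L]$. Otherwise there are $a_0,\dots,a_r\in\Z^r$ with $\|a_j\|\leqslant4L$ such that the numbers $\nu_j=v(\lambda^{a_j}-1)$ are positive integers, any two of which differ by at least $e$. By Cramer's rule there is a nontrivial integer relation $\sum n_ja_j=0$ with $|n_j|\leqslant(4L)^r<\ell^e$. Taking $\ell$-adic logarithms gives $\sum n_j\log\lambda^{a_j}=0$. Since $\ell$ is odd, each nonzero term has valuation $\nu_j+v(n_j)\in[\nu_j,\nu_j+e)$. These valuations are distinct, so the sum cannot vanish. This proves the claim.

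Each positive value of the step function $\beta$ is taken on an interval with a least element $y_0$. That interval contributes at most $\beta(y_0)/y_0\leqslant c_1/\log\ell$ to $\cB$. Using Proposition \ref{yu} for $y\geqslant L$, we obtain
\[
\cB\leqslant\frac{re\,c_1}{\log\ell}+c\ell^\kappa\int_L^\infty\frac{\log(4y)}{y^2}\,dy
=\frac{re\,c_1}{\log\ell}+\frac{c\,(1+\log(4L))}{\ell}
=O\Bigl(\frac1{\log\ell}\Bigr).\qedhere
\]
\end{proof}

\subsection{The Diophantine input}
Theorem \ref{main} uses Yu's theorem only to bound $\cB$, since the finiteness of $\cB$ already implies $\beta(y)/y\to0$. Any effective estimate $\beta(y)=O(y/(\log y)^{1+\varepsilon})$ would serve as well. Liouville's inequality gives only $\beta(y)=O(y)$, and we do not know a proof of Theorem \ref{main} in positive characteristic that avoids Diophantine approximation.

\end{document}
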